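\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Global stability under a generalized null condition\\ without localization of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove global stability for systems of semilinear wave equations in $\R^{3+1}$ whose quadratic terms are null forms with bounded variable coefficients, for data which are small in an unweighted, translation invariant norm based on $L^2$. The data and coefficients are assumed to be analytic in space. This is sharp: there is a system with analytic coefficients which blows up for arbitrarily small data in every nonanalytic Gevrey class. For a class of variational systems, stability holds in unweighted Sobolev spaces. The main tool is a spacetime $L^1$ estimate for null forms, which we derive from the energy fluxes through all light cones.
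\end{abstract}

\tableofcontents

\section{Introduction}

The null condition is usually exploited together with one of two further assumptions. Either the data are localized, so that the solution decays at a definite rate, or the nonlinearity has an algebraic structure which allows one to use oscillation. This paper asks whether the null condition gives global stability when neither is available. The model is the equation of Anderson--Zbarsky \cite{AZ},
\begin{equation} \label{eq:model}
\Box \phi = -\partial_t^2 \phi + \Delta \phi = f(t,x)\, m(d\phi,d\phi)
\end{equation}
in $\R^{3+1}$, where $m$ is the Minkowski metric and $f$ is bounded together with its derivatives. This class of equations is invariant under translations, and we measure the data in norms with the same invariance. The answer turns out to depend on regularity.

\begin{theorem}[Rough version] \label{thm:rough}
Consider a semilinear system of wave equations in $\R^{3+1}$ whose quadratic terms are null forms with variable coefficients. If the coefficients are bounded and analytic in a complex strip in $x$, then all data with small energy in that strip give global solutions which scatter. The statement is false if the analytic class of data is replaced by any larger Gevrey class.
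\end{theorem}

The precise statements are Theorems~\ref{thm:main} and \ref{thm:blowup} in Section~\ref{sec:thm}. Theorem~\ref{thm:var} there shows that finite regularity suffices for a class of variational systems. We first review earlier work, and then explain the obstacles and the proof.

\subsection{Background and previous results}

Quadratic wave equations in $\R^{3+1}$ can blow up for small, compactly supported data, as John showed in \cite{John}. Klainerman \cite{Kl86} and Christodoulou \cite{Chr} proved that the null condition prevents this. Their theorems require smallness in weighted norms, and much later work has aimed at weakening that requirement. Weaker weights are used by Pusateri--Shatah \cite{PS}, by Hidano--Yokoyama \cite{HY}, and, for Chaplygin gases, by Gao--Yin \cite{GY}. Zhang--Zhou \cite{ZZ} work with almost scale invariant norms which contain angular derivatives. Anderson--Pasqualotto \cite{AP} allow data concentrated near finitely many distant points. These results concern null forms with constant coefficients.

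Variable coefficients were introduced by Anderson--Zbarsky \cite{AZ}. Weighted vector fields can then no longer be commuted with the equation. Extending the method of \cite{And}, they obtain pointwise decay by testing against free waves, and they prove global stability for data supported in the unit ball. One ingredient of their proof is the energy flux of the solution through the light cones of the test waves. That ingredient is our starting point.

For wave maps, global results in unweighted spaces go back to Tataru \cite{Tat} and Tao \cite{TaoWM}. They belong to the Fourier analytic theory of null forms begun by Klainerman--Machedon \cite{KM}, and they use the identity $2m(d\phi,d\psi) = \Box(\phi\psi) - \phi\Box\psi - \psi\Box\phi$. This identity reflects the fact that three waves resonate only when they are parallel. A coefficient $f(t,x)$ can make any three waves resonant.

We know of no earlier global result for \eqref{eq:model} without localization. Our theorems do not contain that of \cite{AZ}, which allows finite regularity and is also stated for quasilinear systems.

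\subsection{Main difficulties}

Unweighted data give no rate of decay in time, and no preferred family of outgoing cones with which to define good derivatives. Since the coefficients may cancel any oscillation, we must bound the error in the energy estimate in absolute value. Even for free waves, this asks for
\begin{equation} \label{eq:goal}
\int_{\R^{3+1}} |Q(d\phi,d\psi)|\,|d\chi|\,dx\,dt < \infty,
\end{equation}
where $Q$ is a null form. Strichartz estimates control integrals of four waves, but not of three. The bilinear restriction estimates of Wolff \cite{Wolff} and Tao \cite{TaoEnd}, in the mixed norm form of \cite{LV,Candy}, place a product of transversal waves in $L^q_tL^2_x$ for $1<q\le 2$. To deduce \eqref{eq:goal} in that way one would need $q=1$.

There is also a real loss of derivatives. A free wave of energy $\epsilon^2$ can have size $\lambda^{-1}$ on a unit neighborhood of a null segment of length $\epsilon^2\lambda^2$. A wave of frequency $\lambda$ traveling along the segment can then be amplified by $\exp(c\epsilon^2\lambda)$. Analytic data can only just absorb this, so our upper bound for the exponent cannot lose even a logarithm of $\lambda$.

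\subsection{Proof overview}

The inequality $|Q(d\phi,d\psi)| \lesssim |\bar\partial\phi||d\psi| + |d\phi||\bar\partial\psi|$ holds with $\bar\partial$ tangent to any light cone. Hence the single function
\[
V = \frac{|Q(d\phi,d\psi)|}{|d\phi|+|d\psi|}
\]
is bounded in $L^2$ on every light cone. In Section~\ref{sec:flux} we show that, for any $V$ with this property, the integral $\int V|d\chi|^2$ is controlled by an unweighted norm of the free wave $\chi$. This proves \eqref{eq:goal}. The summation over scales is modeled on Keel--Tao \cite{KeT}. Fluxes through cones also play a central role in \cite{TaoEnd}.

In Section~\ref{sec:clock} we show that a smooth wave cannot use the same energy to amplify other waves at many different times. This gives a bounded increasing function $\omega(t)$, which we call the clock of the wave. The effect of the wave on frequency $\lambda$ is bounded on any interval where $\omega$ increases by at most $\lambda^{-1}$. A related partition of time for bilinear $L^2$ estimates appears in \cite{TaoInv}.

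Measured by this clock, the equation loses one derivative and evolves for a finite time. In Section~\ref{sec:main} we solve it by a Cauchy--Kovalevskaya iteration in the style of Nishida \cite{Nis}, in which each iterate contributes its own clock. For variational systems, a cancellation in the energy identity recovers the lost derivative (Section~\ref{sec:var}). Section~\ref{sec:blowup} turns the amplification described above into blow up.

\section{Notation and norms} \label{sec:notation}

Points of $\R^{3+1}$ are written $p=(t,x)$. For a time interval $I$, we write $\int_I$ for the integral over $I\times\R^3$. Intervals are called disjoint if their interiors are. We set $\langle a\rangle=(1+|a|^2)^{1/2}$.

For $s\ge1$ and $\rho>0$, the Gevrey norms of a function on $\R^3$ are
\[
\|f\|_{G^s_\rho L^q} = \sum_{\alpha} \frac{\rho^{|\alpha|}}{(\alpha!)^s}\|\partial_x^\alpha f\|_{L^q}.
\]
The Leibniz rule gives $\|fg\|_{G^s_\rho L^q}\le\|f\|_{G^s_\rho L^\infty}\|g\|_{G^s_\rho L^q}$. The case $s=1$ is the analytic class. For analytic $f$ we write $f^y(x)=f(x+iy)$, so that $\widehat{f^y}=e^{-y\cdot\xi}\hat f$. By Taylor's and Cauchy's formulas,
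\begin{equation} \label{eq:strip}
\|f\|_{G^1_{\rho'}L^2}\lesssim_{\rho,\rho'} \sup_{|y|_\infty<\rho}\|f^y\|_{L^2}\le\|f\|_{G^1_\rho L^2}, \qquad \rho'<\rho.
\end{equation}

We use waves with values in a separable complex Hilbert space $H$, which may differ from one wave to another. No constant depends on $H$. Let $\cE\subset L^2(\R^3;\C^4\otimes H)$ consist of those $X=(X_0,\dots,X_3)$ whose spatial part is curl free. A \emph{field} is a function $X(t,x)$ with $X(t)\in\cE$, the main example being $X=d\phi=(\partial_t\phi,\nabla\phi)$. The free wave equation defines a unitary group $U(t)$ on $\cE$, and a \emph{free wave} is a field $X(t)=U(t)X(0)$. The equation $\Box\phi=F$ reads
\[
d\phi(t)=U(t)d\phi(0)+\cD F(t), \qquad \cD F(t)=-\int_0^tU(t-t')(F(t'),0)\,dt'.
\]
For $\lambda\ge1$ and a free wave $X$, we set
\[
\Lambda_\lambda=1-\lambda^{-2}\Delta, \qquad \|X\|_\lambda=\|\Lambda_\lambda X(0)\|_{L^2}.
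\]
This norm decreases with $\lambda$, and it is comparable to the energy norm at frequencies below $\lambda$. Sobolev embedding gives $|X|\lesssim\|X\|_1$.

For $X\in\C^4\otimes H$ and $Y\in\C^4\otimes H'$, we denote by $X\wedge Y$ the list of all the classical null forms,
\[
m^{\alpha\beta}X_\alpha\otimes Y_\beta, \qquad X_\alpha\otimes Y_\beta-X_\beta\otimes Y_\alpha \quad(\alpha<\beta),
\]
and we put
\[
\cN(X,Y)=|X\wedge Y|+|X|^2|Y|.
\]
For a real null covector $\ell\neq 0$, let $|X|_\ell$ be the distance from $X$ to $\ell\otimes H$. When $\ell$ is conormal to a light cone, $|d\phi|_\ell$ measures the derivatives of $\phi$ tangent to that cone.

\section{Main Theorems} \label{sec:thm}

We consider systems for $\phi=(\phi^1,\dots,\phi^N)$ of the form
\begin{equation} \label{eq:main}
\Box\phi^I=F^I(t,x,d\phi)=Q^I_{JK}(t,x)(d\phi^J,d\phi^K)+R^I(t,x,d\phi).
\end{equation}

\begin{definition}
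The system \eqref{eq:main} is admissible with radius $\rho$ if the following hold.
\begin{enumerate}
\item Each $Q^I_{JK}(t,x)$ is a bilinear form with $Q^I_{JK}(t,x)(\ell,\ell)=0$ for all null $\ell$, and $R(t,x,X)$ vanishes to third order at $X=0$.
\item The coefficients of $Q$ and the function $R$ are measurable in $t$. They extend holomorphically in $(x,X)$ to $|\operatorname{Im}x|_\infty<\rho$, $|X|<c$, for some $c>0$, with bounds which are uniform in all variables.
\end{enumerate}
\end{definition}

\begin{theorem} \label{thm:main}
Let \eqref{eq:main} be admissible with radius $\rho$, and let $0<\rho'<\rho$. There are $\epsilon_0,C>0$ such that, if
\[
\|d\phi(0)\|_{G^1_\rho L^2}\le\epsilon\le\epsilon_0,
\]
then \eqref{eq:main} has a unique global solution with $d\phi\in C([0,\infty);H^2)$. It satisfies $\|d\phi(t)\|_{G^1_{\rho'}L^2}\le C\epsilon$ for all $t\ge0$, and $U(-t)d\phi(t)$ converges in $G^1_{\rho'}L^2$ as $t\to\infty$.
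\end{theorem}

For example, the data may be infinite sums $\sum_j a_je^{-|x-x_j|^2}$ over any $1$-separated set of centers, provided only that $\sum_j|a_j|^2$ is small. The next result shows that the class of data is optimal in the Gevrey scale.

\begin{theorem} \label{thm:blowup}
There is an admissible system with $N=3$ and $R=0$, whose coefficients have bounded derivatives of all orders in $(t,x)$, with the following property. For all $s>1$, $\rho>0$ and $\epsilon>0$, there are smooth compactly supported data with $\|d\phi(0)\|_{G^s_\rho L^2}\le\epsilon$ for which no global $C^2$ solution exists.
\end{theorem}

Finally, consider the real systems
\begin{equation} \label{eq:var}
\Box\phi^I=B^{\alpha\beta}_{IJK}(t,x)\,\partial_\alpha\phi^J\partial_\beta\phi^K,
\end{equation}
where $B$ is antisymmetric in $\alpha\beta$, totally antisymmetric in $IJK$, and satisfies $\partial_\beta B^{\alpha\beta}_{IJK}=0$. These are the Euler--Lagrange equations of $\frac12m(d\phi^I,d\phi^I)+\frac13B^{\alpha\beta}_{IJK}\phi^I\partial_\alpha\phi^J\partial_\beta\phi^K$.

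\begin{theorem} \label{thm:var}
Let $N_0\ge5$ be an integer, and let $B$ be as above and bounded in $C^{N_0+2}(\R^{3+1})$. If $\|d\phi(0)\|_{H^{N_0}}\le\epsilon$ with $\epsilon$ sufficiently small, then the solution of \eqref{eq:var} is global. For each $N'<N_0$, we have $\sup_{t\ge0}\|d\phi(t)\|_{H^{N'}}\lesssim\epsilon$, and $U(-t)d\phi(t)$ converges in $H^{N'}$.
\end{theorem}

\section{Properties of null forms and free waves} \label{sec:null}

A bilinear form which vanishes on $(\ell,\ell)$ for all null $\ell$ is a multiple of $m$ plus an antisymmetric form. Thus $|Q(X,Y)|\lesssim|X\wedge Y|$ for an admissible system. By analytic continuation, this also holds at complex $x$.

\begin{lemma} \label{lem:null}
For all $X,Y,Z$ and every null $\ell$, we have
\begin{align}
|X\wedge Y|&\lesssim|X|_\ell|Y|+|X||Y|_\ell, \label{eq:null1}\\
|X\wedge Y||Z|&\lesssim|X\wedge Z||Y|+|X||Y\wedge Z|. \label{eq:null2}
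\end{align}
\end{lemma}
\begin{proof}
The first bound holds because $(\ell\otimes h)\wedge(\ell\otimes h')=0$. For the second, by squaring and summing over components, we may assume that $X,Y,Z\in\C^4$ and $|Z|=1$. Write $Y=bZ+Y'$ with $Y'$ orthogonal to $Z$. Lagrange's identity gives $|Y'|\le|Y\wedge Z|$. Since $X\wedge Y=b\,X\wedge Z+X\wedge Y'$ and $|b|\le|Y|$, the bound follows.
\end{proof}

A \emph{cone} is a set $\mathcal C=\{t=t_0\pm|x-x_0|\}$, equipped with the measure $dx$. If $\ell$ is its conormal and $X$ is a free wave with $\|X\|_1<\infty$, the energy identity gives
\begin{equation} \label{eq:flux}
\int_{\mathcal C}|X|_\ell^2\,dx\le\|X(0)\|_{L^2}^2.
\end{equation}
For a Borel function $V\ge0$, define $\|V\|_{\rm cone}=\sup_{\mathcal C}\|V\|_{L^2(\mathcal C)}$. We also set
\[
w(t,x)=\langle|t|-|x|\rangle^{-2}, \qquad \ell(t,x)=\Big(1,-\operatorname{sgn}(t)\frac{x}{|x|}\Big).
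\]
Both functions are even in $p=(t,x)$. Foliating the future and the past of $p$ by time translates of the cones with vertex $p$, we obtain, uniformly in $p$,
\begin{equation} \label{eq:thick}
\int V(p')^2\,w(p-p')\,dp'\lesssim\|V\|_{\rm cone}^2, \qquad
\int|X(p')|^2_{\ell(p-p')}\,w(p-p')\,dp'\lesssim\|X(0)\|_{L^2}^2.
\end{equation}

Let $\Gamma(t,x)$ be the $4\times4$ convolution kernel of $U(t)\Lambda_1^{-2}\Pi$, where $\Pi$ is the orthogonal projection onto $\cE$. It is the reproducing kernel of the Hilbert space of free waves with norm $\|\cdot\|_1$. That is, for $A,A'\in L^1(\R^{3+1})$, the vectors representing the functionals $X\mapsto\int\langle X,A'\rangle$ and $X\mapsto\int\langle X,A\rangle$ have inner product
\begin{equation} \label{eq:gram}
\iint\langle\Gamma(p-p')A'(p'),A(p)\rangle\,dp\,dp'.
\end{equation}

\begin{lemma} \label{lem:kernel}
We have $|\Gamma|\lesssim|t|^{-1}w$. Moreover, $\Gamma=\gamma\,\ell\otimes\ell+O(t^{-2})$ for a scalar function $\gamma$ with $|\gamma|\lesssim|t|^{-1}w$.
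\end{lemma}
\begin{proof}
By symmetry we take $t>0$, and we write $r=|x|$. We have $\Gamma_{\alpha\beta}=-\partial_\alpha\partial_\beta k$, where $\hat k=\cos(t|\xi|)|\xi|^{-2}\langle\xi\rangle^{-4}$. In particular $\Gamma$ is bounded. Radial Fourier inversion gives
\[
k=\frac{\sigma(r-t)+\sigma(r+t)}{r}=\frac1{2\pi}\int_{S^2}\sigma'(t+x\cdot\theta)\,d\theta,
\]
where $\sigma$ is odd and $\sigma'(a)=\fr{1}{16\pi}(1+|a|)e^{-|a|}$. For $r\ge\max(1,t/2)$, the first expression gives
\[
\Gamma=-r^{-1}\sigma''(r-t)\,\ell\otimes\ell+O\big(r^{-2}e^{-|r-t|/2}+r^{-3}\big).
\]
Elsewhere $|\Gamma|\lesssim e^{-t/4}$, by boundedness if $t\le2$ and by the second expression if $t\ge2$, and we take $\gamma=0$.
\end{proof}

\section{Spacetime estimates from fluxes through cones} \label{sec:flux}

\begin{proposition} \label{prop:weight}
For every Borel function $V\ge0$ and every free wave $Y$, we have
\[
\int_{\R^{3+1}}V|Y|^2\lesssim\lambda^{1/2}\|V\|_{\rm cone}\|Y\|_\lambda^2.
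\]
\end{proposition}
\begin{proof}
By scaling we may take $\lambda=1$ and $\|V\|_{\rm cone}=1$. Let $E_j=\{2^{-j}\le V<2^{1-j}\}$ for $j\in\mathbb Z$. By monotone convergence, we may assume that $V$ has compact support and that only finitely many $E_j$ are nonempty. Let $T_jY=2^{-j/2}1_{E_j}Y$, viewed as an operator from free waves to $L^2(\R^{3+1})$. Since the $T_j$ have orthogonal ranges, it suffices to prove that
\begin{equation} \label{eq:TT}
\|T_jT_k^*\|\lesssim2^{-|j-k|/6}.
\end{equation}

The kernel of $T_jT_k^*$ is $2^{-(j+k)/2}1_{E_j}(p)\Gamma(p-p')1_{E_k}(p')$. Partition the time axis into intervals $I$ of length $L$. First consider the part of the kernel where $t$ and $t'$ lie in intervals which are neither equal nor adjacent. There $|\Gamma|\lesssim L^{-1}w$, while \eqref{eq:thick} gives $\int_{E_j}w(p-p')\,dp\lesssim4^j$. By Schur's test, this part has norm $O(2^{(j+k)/2}L^{-1})$. The remaining part is block tridiagonal. Therefore
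\[
\|T_jT_k^*\|\lesssim2^{(j+k)/2}L^{-1}+\sup_I\|1_IT_j\|\,\sup_I\|1_IT_k\|.
\]
Conservation of energy gives $\|1_IT_k\|\le(2^{-k}L)^{1/2}$. Taking $k=j$ and $L=2^j$, we find that $\|T_j\|\lesssim1$. For $j<k$, we use this new bound on the factor $1_IT_j$ to get
\[
\|T_jT_k^*\|\lesssim2^{(j+k)/2}L^{-1}+(2^{-k}L)^{1/2}.
\]
The choice $L=2^{(j+2k)/3}$ proves \eqref{eq:TT}.
\end{proof}

We can now prove \eqref{eq:goal}.

\begin{proposition} \label{prop:tri}
For free waves $X,Y,Z$, we have
\[
\int_{\R^{3+1}}|X\wedge Y||Z|\lesssim\lambda^{1/2}\|X\|_\lambda\|Y\|_\lambda\|Z\|_\lambda.
\]
\end{proposition}
\begin{proof}
Normalize the three norms to $1$. Let $V=|X\wedge Y|/(|X|+|Y|)$, with $V=0$ where $X$ and $Y$ both vanish. By \eqref{eq:null1}, $V\lesssim|X|_\ell+|Y|_\ell$ for every null $\ell$. Hence $\|V\|_{\rm cone}\lesssim1$ by \eqref{eq:flux}. Now
\begin{equation} \label{eq:CS}
\int|X\wedge Y||Z|\le\Big(\int V(|X|+|Y|)^2\Big)^{1/2}\Big(\int V|Z|^2\Big)^{1/2},
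\end{equation}
and Proposition~\ref{prop:weight} bounds both factors.
\end{proof}

\section{Decomposition of the time axis} \label{sec:clock}

We first show that interactions at different times use almost orthogonal parts of a wave. This is applied twice, to strengthen Proposition~\ref{prop:tri} and then to construct the clock.

\subsection{Almost orthogonality}

\begin{lemma} \label{lem:orth}
Let $I_j$ be finitely many disjoint bounded intervals, and let $\lambda_j\ge1$. Let $Y_j$ be free waves with $\|Y_j\|_{\lambda_j}\le1$, and let $\|Z_j\|_{L^\infty_tL^2_x}\le1$. Assume that
\begin{equation} \label{eq:diag}
\int_{I_j}|X'\wedge Y_j||Z_j|\le K\lambda_j^{1/2}\|X'\|_1 \quad\text{for all free waves } X'.
\end{equation}
Suppose that a single free wave $X$ with $\|X\|_1\le1$ satisfies $\int_{I_j}|X\wedge Y_j||Z_j|\ge\nu$ for all $j$, where $0<\nu\le1$. Then
\[
\sum_j\lambda_j^{-1}\lesssim_K\nu^{-6}.
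\]
\end{lemma}
\begin{proof}
Order the intervals by decreasing length. At most one earlier interval on each side of $I_i$ lies at distance less than $|I_i|$ from it. Coloring the intervals greedily with three colors and treating each color separately, we may assume that
\[
D_{ij}:=\dist(I_i,I_j)\ge|I_i| \qquad\text{for } j<i.
\]

Choose measurable $h_j$ with $|h_j|\le1$ and $\langle X\wedge Y_j,h_j\rangle=|X\wedge Y_j|$. Define $A_j$ pointwise by
\[
\langle X',A_j\rangle=1_{I_j}\langle X'\wedge Y_j,h_j\rangle|Z_j|, \qquad X'\in\C^4\otimes H.
\]
Then $|A_j|\lesssim|Y_j||Z_j|$. Taking $X'=\ell\otimes h$ and using \eqref{eq:null1} gives $|\ell\cdot A_j|\lesssim|Y_j|_\ell|Z_j|$ for null $\ell$ of bounded length. Let $g_j$ be the free wave which represents the functional $X'\mapsto\int\langle X',A_j\rangle$ for the inner product of $\|\cdot\|_1$. The hypotheses say that $\langle X,g_j\rangle\ge\nu$ and $\|g_j\|_1^2\le K^2\lambda_j$.

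We claim that
\begin{equation} \label{eq:offdiag}
|\langle g_i,g_j\rangle|\lesssim(|I_i|/D_{ij})^{1/2}\qquad\text{for } j<i.
\end{equation}
We insert Lemma~\ref{lem:kernel} in \eqref{eq:gram}, with $t\in I_i$ and $t'\in I_j$. Since $A_i$ and $A_j$ are bounded in $L^\infty_tL^1_x$, the remainder $O(|t-t'|^{-2})$ contributes $O(|I_i|/D_{ij})$. With $w$ and $\ell$ evaluated at $p-p'$, the main term contributes at most a constant times
\begin{multline*}
\iint\frac{w}{|t-t'|}\,|Y_i(p)|_\ell|Z_i(p)|\,|Y_j(p')|_\ell|Z_j(p')|\\
\le\Big(\iint w\,|Z_i(p)|^2|Y_j(p')|_\ell^2\Big)^{1/2}\Big(\iint w\,\frac{|Y_i(p)|_\ell^2|Z_j(p')|^2}{\dist(t',I_i)^2}\Big)^{1/2}.
\end{multline*}
We apply \eqref{eq:thick} to the $p'$ integral in the first factor and to the $p$ integral in the second. The factors are then $O(|I_i|^{1/2})$ and $O(D_{ij}^{-1/2})$, which proves \eqref{eq:offdiag}.

Let $\Sigma=\sum_j\lambda_j^{-1}$. On either side of $I_i$, the $k$-th nearest interval with $j<i$ has $D_{ij}\ge k|I_i|$. H\"older's inequality and $\lambda_j\ge1$ therefore give
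\[
\sum_{j<i}\lambda_j^{-1}|\langle g_i,g_j\rangle|\lesssim\Big(\sum_{k\ge1}k^{-3/2}\Big)^{1/3}\Big(\sum_j\lambda_j^{-3/2}\Big)^{2/3}\lesssim\Sigma^{2/3}.
\]
It follows that $\nu^2\Sigma^2\le\|\sum_j\lambda_j^{-1}g_j\|_1^2\lesssim_K\Sigma+\Sigma^{5/3}$, and so $\Sigma\lesssim_K\nu^{-6}$.
\end{proof}

\subsection{Step waves}

A \emph{$\lambda$-step wave} is a finite sum $Z=\sum_j1_{I_j}(t)Z_j$, where the $I_j$ are disjoint bounded intervals and the $Z_j$ are free waves with $\sum_j\|Z_j\|_\lambda^{7/3}\le1$. What matters about the exponent $7/3$ is that it exceeds $2$. We measure source terms by
\[
[G]_{\lambda,I}=\sup\Big\{\int_I|G||Z| : Z\text{ is a $\lambda$-step wave}\Big\}.
\]
This norm is monotone in $|G|$ and in $\lambda$, subadditive in $I$, and invariant under spatial translations.

\begin{proposition} \label{prop:step}
For free waves $X$ and $Y$, we have $[X\wedge Y]_{\lambda,\R}\lesssim\lambda^{1/2}\|X\|_\lambda\|Y\|_\lambda$.
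\end{proposition}
\begin{proof}
By scaling, take $\lambda=1$ and $\|X\|_1=\|Y\|_1=1$. Let $Z$ be a $1$-step wave, and put
\[
a_j=\|Z_j\|_1^{-2}\int_{I_j}|X\wedge Z_j||Z_j|.
\]
By Proposition~\ref{prop:tri}, $a_j\lesssim1$, and \eqref{eq:diag} holds with $\lambda_j=1$ and both waves equal to $Z_j/\|Z_j\|_1$. Lemma~\ref{lem:orth} shows that $O(\nu^{-6})$ of the $a_j$ exceed $\nu$, so $\sum_j a_j^7\lesssim1$. By H\"older's inequality,
\[
\int|X\wedge Z||Z|=\sum_ja_j\|Z_j\|_1^2\lesssim1.
\]
The same holds with $Y$ in place of $X$. For $V$ as in the proof of Proposition~\ref{prop:tri}, \eqref{eq:null2} gives $V|Z|\lesssim|X\wedge Z|+|Y\wedge Z|$. Hence $\int V|Z|^2\lesssim1$, and we conclude by \eqref{eq:CS} and Proposition~\ref{prop:weight}.
\end{proof}

\subsection{The clock of a free wave}

If $\omega$ is a function and $I=[t_1,t_2]$, we write $\omega(I)=\omega(t_2)-\omega(t_1)$.

\begin{proposition} \label{prop:clock}
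Let $W$ be a free wave with $\|W\|_1\le1$. There is a continuous nondecreasing function $\omega:[0,\infty)\to[0,1]$ such that, for all $\lambda\ge1$, all compact intervals $I\subset[0,\infty)$ and all free waves $Y$,
\[
[\cN(W,Y)]_{\lambda,I}\lesssim(1+\lambda\,\omega(I))\|Y\|_\lambda.
\]
\end{proposition}
\begin{proof}
Let $M_\lambda(I)$ be the supremum of the left side over $\|Y\|_\lambda\le1$. It is subadditive in $I$, and $M_\lambda(I)\lesssim|I|$ because $W$ is bounded. We claim that
\begin{equation} \label{eq:count}
\sum_j\lambda_j^{-1}\lesssim1 \quad\text{whenever the $I_j$ are disjoint and } M_{\lambda_j}(I_j)>1.
\end{equation}
For each $j$, choose $Y_j$ with $\|Y_j\|_{\lambda_j}\le1$ and a $\lambda_j$-step wave $Z_j$ with $\int_{I_j}\cN(W,Y_j)|Z_j|>1$. The indices with $\int_{I_j}|W\wedge Y_j||Z_j|\ge\frac12$ are handled by Lemma~\ref{lem:orth}, where \eqref{eq:diag} follows from Proposition~\ref{prop:step}.

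For the other indices we use the Strichartz estimates (see \cite{KeT})
\[
\|X\|_{L^q_tL^r_x}\lesssim\|X(0)\|_{\dot H^{2/q}},\qquad \tfrac1q+\tfrac1r=\tfrac12,\quad q>2,
\]
which extend to Hilbert valued free waves by Minkowski's inequality. Since $7/3\le8$, both $Y_j$ and $Z_j$ are $O(\lambda_j^{1/4})$ in $L^8_tL^{8/3}_x$. Thus
\[
\tfrac12\le\int_{I_j}|W|^2|Y_j||Z_j|\lesssim\lambda_j^{1/2}\|W\|^2_{L^{8/3}(I_j;L^8)}.
\]
These indices therefore contribute $O(\|W\|^4_{L^{8/3}_tL^8_x})=O(1)$, proving \eqref{eq:count}.

Let $\beta(a)=\min(1,\max(a-1,0))$, and define
\[
\omega(t)=\sup\sum_j\lambda_j^{-1}\beta(M_{\lambda_j}(I_j)),
\]
with the supremum over finite families of disjoint intervals $I_j\subset[0,t]$ and numbers $\lambda_j\ge1$. This function is nondecreasing, and it is bounded by \eqref{eq:count}. It is also Lipschitz. Indeed, truncate a family in $[0,t+\tau]$ to $[0,t]$, with $\tau$ small. The intervals inside $[t,t+\tau]$ contribute nothing, and at most one other term changes, by $O(\tau)$.

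By definition, $\omega(I)\ge\lambda^{-1}\beta(M_\lambda(I))$. Hence $M_\lambda(I)\le2$ whenever $\omega(I)<\lambda^{-1}$. By continuity, any $I$ splits into at most $1+\lambda\omega(I)$ such intervals. Dividing $\omega$ by a constant completes the proof.
\end{proof}

The same clock serves for all spatial translates of $W$.

\subsection{From free waves to solutions}

For a field $X$ on an interval $I$, let
\[
\|X\|_{S(I)}=\sup_{t\in I}\|X(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_i\|U(-t_i)X(t_i)-U(-t_{i-1})X(t_{i-1})\|_{L^2}^{7/4}\Big)^{4/7},
\]
where the $t_i$ lie in $I$. We denote the second term by $|X|_{S(I)}$. It is subadditive when $I$ is split into closed subintervals. If it is finite on $[0,\infty)$, then $U(-t)X(t)$ converges as $t\to\infty$. Since $7/4$ and $7/3$ are dual exponents, duality gives
\begin{equation} \label{eq:duhamel}
|\Lambda_\lambda^{-1}\cD F|_{S(I)}\le[F]_{\lambda,I}.
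\end{equation}

We say that a field $W$ \emph{dominates} $X$ at time $t$ if $X(t)$ is obtained from $W(t)$ by applying a linear contraction, independent of $x$, between the Hilbert spaces of values. Then $|X|\le|W|$ and $|X\wedge Y|\le|W\wedge Y|$ for all $Y$. The following lemma combines the embedding $V^{7/4}\subset U^2$ of Koch--Tataru \cite{KoT} with the vector valued transference of \cite{Candy}.

\begin{lemma} \label{lem:dom}
Every field $X$ is dominated on $I$ by a free wave $W$ with $\|W\|_\lambda\lesssim\|\Lambda_\lambda X\|_{S(I)}$.
\end{lemma}
\begin{proof}
Normalize the right side to $1$, and let $f(t)=U(-t)X(t)$. The function $v(t)=|\Lambda_\lambda X|^{7/4}_{S(I\cap(-\infty,t])}$ takes values in $[0,1]$, and $\|\Lambda_\lambda(f(t')-f(t))\|_{L^2}^{7/4}\le|v(t')-v(t)|$. For $n\ge0$, let $f_n$ be constant on each nonempty set $J_{n,i}=\{i2^{-n}\le v<(i+1)2^{-n}\}$, and equal there to one of the values that $f$ takes on that set. Put $f_{-1}=0$.

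On $J_{n,i}$, the difference $f_n-f_{n-1}$ is a constant $e_{n,i}$ with $\|\Lambda_\lambda e_{n,i}\|_{L^2}\lesssim2^{-4n/7}$. There are at most $2^n+1$ values of $i$, so the free wave $W=(2^{n/20}U(t)e_{n,i})_{n,i}$ has $\|W\|_\lambda\lesssim1$. Finally,
\[
X(t)=\sum_{n,i}2^{-n/20}1_{J_{n,i}}(t)W_{n,i}(t),
\]
and the coefficients are bounded in $\ell^2$. A constant multiple of $W$ thus dominates $X$.
\end{proof}

Lemma~\ref{lem:dom} extends the preceding estimates to arbitrary fields $X,Y,Z$. With $W$ and $\omega$ as in Proposition~\ref{prop:clock}, we have
\begin{align}
[\cN(W,Y)]_{\lambda,I}&\lesssim(1+\lambda\,\omega(I))\|\Lambda_\lambda Y\|_{S(I)}, \label{eq:key}\\
[X\wedge Y]_{\lambda,I}&\lesssim\lambda^{1/2}\|\Lambda_\lambda X\|_{S(I)}\|\Lambda_\lambda Y\|_{S(I)}, \label{eq:bil}\\
\int_I|G||Z|&\lesssim[G]_{\lambda,I}\|\Lambda_\lambda Z\|_{S(I)}. \label{eq:pair}
\end{align}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

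After rescaling, we may assume that $\rho=1$. In this section $|y|$ means $|y|_\infty$, and constants may depend on the system and on $\rho'$.

\subsection{Analytic norms}

A \emph{radius} is a continuous nonincreasing function $r:[0,\infty)\to(0,1]$. For a field which is holomorphic in $|\operatorname{Im}x|<r(t)$ at each time $t$, define
\[
\|X\|_{(r)}=\sup_{t\ge0,\ |y|<r(t)}(r(t)-|y|)\,\|X^y\|_{S([0,t])}.
\]
This norm does not increase when $r$ is decreased. For $0<d\le1$ we have $1+d^2|\xi|^2\lesssim\sum_j\cosh(d\xi_j)$, and so
\begin{equation} \label{eq:smooth}
\|\Lambda_{1/d}f^y\|_{L^2}\lesssim\sum_{y'=y\pm de_j}\|f^{y'}\|_{L^2}.
\end{equation}
The same inequality then holds for $\|\cdot\|_{S(I)}$ and $|\cdot|_{S(I)}$.

\begin{lemma} \label{lem:alldom}
Let $0<\kappa\le1$. For each field $X$ there is a free wave $W$ with $\|W\|_1\lesssim\kappa^{-6}\|X\|_{(r)}$ which dominates $X^y$ at time $t$ whenever $|y|\le r(t)-\kappa$.
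\end{lemma}
\begin{proof}
For each of the $O(\kappa^{-3})$ points $z\in\frac\kappa4\mathbb Z^3$ with $|z|\le1$, let $I_z=\{t:r(t)-|z|\ge7\kappa/8\}$, which is an interval. Let $X^\sharp$ be the field with components
\[
X^\sharp_{z,\alpha}=1_{I_z}(t)\frac{(\kappa/4)^{|\alpha|}}{\alpha!}\partial_x^\alpha X^z.
\]
Cauchy's formula on polydiscs of radius $\kappa/2$, followed by \eqref{eq:smooth} with $d=\kappa/8$, gives
\[
\|\Lambda_1X^\sharp_{z,\alpha}\|_{S([0,\infty))}\lesssim2^{-|\alpha|}\kappa^{-3}\|X\|_{(r)}.
\]
Summing, we get $\|\Lambda_1X^\sharp\|_{S([0,\infty))}\lesssim\kappa^{-6}\|X\|_{(r)}$. If $|y|\le r(t)-\kappa$, choose $z$ with $|y-z|\le\kappa/8$. Then $t\in I_z$, and Taylor's formula gives $X^y(t)=\sum_\alpha c_\alpha X^\sharp_{z,\alpha}(t)$ with $|c_\alpha|\le2^{-|\alpha|}$. It remains to apply Lemma~\ref{lem:dom} to a constant multiple of $X^\sharp$.
\end{proof}

\subsection{The iteration}

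Let $X_{-1}=0$ and $X_{k+1}=U(t)d\phi(0)+\cD F(X_k)$, and put $Y_k=X_k-X_{k-1}$. Let $\kappa_k=2^{-k-3}(1-\rho')$. We shall construct radii $r_k$ such that
\begin{equation} \label{eq:induct}
\|Y_k\|_{(r_k)}\le2^{-8k}\epsilon.
\end{equation}
For $k=0$ this holds with $r_0=1$, by \eqref{eq:strip}.

Suppose that \eqref{eq:induct} holds for all indices up to $k$. By Lemma~\ref{lem:alldom}, there is a free wave $W_k$ with $\|W_k\|_1\le1$ such that $C4^{-k}\epsilon W_k$ dominates $Y_k^y$ for $|y|\le r_k(t)-\kappa_k$. Let $\omega_k$ be the clock of $W_k$, and define
\[
r_{k+1}=r_k-\kappa_k(1+\omega_k).
\]
Write $r=r_{k+1}$. Since all the earlier radii were defined in the same way, we have $r\ge(1+\rho')/2$, and
\begin{equation} \label{eq:rclock}
\kappa_j\,\omega_j([t_1,t_2])\le r(t_1)-r(t_2)\qquad\text{for } j\le k.
\end{equation}

In the region $|y|<r(t)$, the fields $X_k^y$ and $X_{k-1}^y$ are pointwise $O(\epsilon)$. For small $\epsilon$, the function $G=F(X_k)-F(X_{k-1})$ is therefore holomorphic there, and admissibility gives
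\begin{equation} \label{eq:source}
|G^y|\lesssim\cN(X_k^y,Y_k^y)+\cN(X_{k-1}^y,Y_k^y)\lesssim\epsilon\sum_{j\le k}4^{-j}\cN(W_j,Y_k^y).
\end{equation}
We have used the Cauchy--Schwarz inequality in $j$ for the cubic terms.

We now estimate $Y_{k+1}=\cD G$. Fix $y$ and $d>0$, and let $I$ be a compact interval on which $3d\le r-|y|\le6d$. Put $\lambda=1/d$. By \eqref{eq:rclock}, $\lambda\omega_j(I)\lesssim2^j$. Let $y'$ range over the points $y\pm de_j$, and let $y''$ range over the points $y'\pm de_j$, so that $r-|y''|\ge d$ on $I$. Using \eqref{eq:smooth} and \eqref{eq:duhamel}, then \eqref{eq:source} and \eqref{eq:key}, and then \eqref{eq:smooth} again, we obtain
\begin{align*}
|Y_{k+1}^y|_{S(I)}\lesssim\sum_{y'}[G^{y'}]_{\lambda,I}
&\lesssim\epsilon\sum_{j\le k}4^{-j}2^j\sum_{y'}\|\Lambda_\lambda Y_k^{y'}\|_{S(I)}\\
&\lesssim\epsilon\sum_{y''}\|Y_k^{y''}\|_{S(I)}\lesssim\frac\epsilon d\,\|Y_k\|_{(r)}.
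\end{align*}
Given $t$ with $|y|<r(t)$, the interval $[0,t]$ is a union of such intervals, at most one for each of the values $d=2^n(r(t)-|y|)/3$, $n\ge0$. Summing over $n$ and using $Y_{k+1}(0)=0$ gives
\[
\|Y_{k+1}\|_{(r_{k+1})}\le C\epsilon\|Y_k\|_{(r_k)},
\]
with $C$ independent of $k$. If $C\epsilon_0\le2^{-8}$, this proves \eqref{eq:induct} for $k+1$.

\subsection{Conclusion}

Fix $\rho'<\rho''<(1+\rho')/2$. By \eqref{eq:induct}, $X_k^y$ converges in $S([0,\infty))$, uniformly for $|y|\le\rho''$, to a limit $X^y$ of norm $O(\epsilon)$. In particular, $X_k\to X$ in $C([0,\infty);H^2)$, so $X=d\phi$ for a solution $\phi$ of \eqref{eq:main}. Uniqueness in this class follows from the energy estimate. Each $U(-t)X^y(t)$ converges in $L^2$ as $t\to\infty$. By convexity of $y\mapsto e^{-2y\cdot\xi}$, the eight corners of the cube $|y|\le\rho''$ control all the other $y$. The bound and the convergence in $G^1_{\rho'}L^2$ now follow from \eqref{eq:strip}. \qed

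\section{Proof of Theorem~\ref{thm:var}} \label{sec:var}

We combine estimates on intervals depending on the frequency with an energy estimate, as in \cite{IKT}. Here the intervals are measured by the clock.

\subsection{Bootstrap assumption}

Let $X=d\phi$, and write the right side of \eqref{eq:var} as $B(X,X)$, where $B$ is a symmetric bilinear map. The local solution has $X\in C_tH^{N_0}$, and it continues as long as $\|X\|_{L^\infty}$ stays bounded. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections, and let $X_\lambda=P_\lambda X$. With $\delta=\epsilon^{3/4}$, we assume that
\begin{equation} \label{eq:boot}
\sup_\lambda\lambda^{N_0-1}\|X_\lambda\|_{S([0,T])}\le\delta.
\end{equation}
Since $B(X,X)\in C_tH^{N_0}$, the left side is continuous in $T$, and it is finite even with $\lambda^{N_0}$ in place of $\lambda^{N_0-1}$.

Let $X'=(\Delta\phi,\nabla\partial_t\phi)$. Since $N_0\ge5$, Lemma~\ref{lem:dom} gives a free wave $W$ with $\|W\|_1\le1$ such that $C\delta W$ dominates $(X,\nabla X,X')$ on $[0,T]$. Let $\omega$ be its clock. We call $I\subset[0,T]$ \emph{$\lambda$-short} if $\omega(I)\le\lambda^{-1}$. The interval $[0,T]$ is a union of at most $\lambda$ such intervals, and each of these is a union of at most four $4\lambda$-short intervals. Define
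\[
a=\sup_{\lambda,\ t\le T}\lambda^{N_0}\|X_\lambda(t)\|_{L^2},\qquad b=\sup_{\lambda,\ I\ \lambda\text{-short}}\lambda^{N_0}\|X_\lambda\|_{S(I)}.
\]

\subsection{Estimates on short intervals}

For $\lambda\ge2^{10}$, let the subscripts $<$ and $>$ denote $P_{\le\lambda/64}$ and its complement, and let $\tilde X=\sum_{\lambda/4\le\mu\le4\lambda}X_\mu$. With $\psi=P_\lambda\phi$ and $A=2B_<(X_<,\cdot)$, we have
\[
\Box\psi=AX_\lambda+[P_\lambda,A]\tilde X+G_\lambda,\qquad G_\lambda=P_\lambda\big(B_<(X_>,X_>)+B_>(X,X)\big).
\]
For smaller $\lambda$ we take $A=0$ and $G_\lambda=P_\lambda B(X,X)$. We apply \eqref{eq:bil} to each pair $X_\mu,X_{\mu'}$ with parameter $\max(\lambda,\mu,\mu')$, and we use $|B_>|\lesssim\lambda^{-N_0-2}$. This gives
\[
[G_\lambda]_{\lambda,[0,T]}\lesssim\delta^2\big(\lambda^{5/2-2N_0}+\lambda^{-N_0-3/2}\big)\lesssim\delta^2\lambda^{-N_0-1}.
\]

If $K_\lambda$ is the kernel of $P_\lambda$, then
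\[
[P_\lambda,A]\tilde X(x)=-\int_0^1\!\!\int K_\lambda(h)\,(h\cdot\nabla A)(x-\theta h)\,\tilde X(x-h)\,dh\,d\theta,
\]
and $\int|h||K_\lambda(h)|\,dh\lesssim\lambda^{-1}$. Also $\partial_tX=X'-(B(X,X),0)$. Consequently $|AY|$, $|(\nabla A)Y|$ and $|(\partial_tA)Y|$ are all bounded by $C\delta$ times an average of $\cN(W(\cdot-h),Y)$ over translations $h$. By \eqref{eq:key}, on a $\lambda$-short interval,
\begin{equation} \label{eq:short}
[AX_\lambda]_{\lambda,I}+[(\partial_tA)X_\lambda]_{\lambda,I}+\lambda\big[[P_\lambda,A]\tilde X\big]_{\lambda,I}\lesssim\delta b\lambda^{-N_0}.
\end{equation}
Hence \eqref{eq:duhamel} gives
\begin{equation} \label{eq:b}
b\lesssim a+\delta b+\delta^2.
\end{equation}

\subsection{Recovery of the bootstrap assumption}

The change in $\frac12\|X_\lambda\|_{L^2}^2$ is $-\int\partial_t\psi\cdot\Box\psi$. Write $AX_\lambda=A^\beta\partial_\beta\psi$. The hypotheses on $B$ imply that the matrices $A^\beta$ are antisymmetric and that $\partial_\beta A^\beta=0$. Therefore
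\[
2\,\partial_t\psi\cdot A^\beta\partial_\beta\psi=\partial_t(\psi\cdot A^\beta\partial_\beta\psi)-\partial_\beta(\psi\cdot A^\beta\partial_t\psi)-\psi\cdot(\partial_tA^\beta)\partial_\beta\psi.
\]
The resulting boundary terms are $O(\delta b^2\lambda^{-2N_0})$. When $A\ne0$, the function $|\psi|$ is at most $C\lambda^{-1}$ times an average of translates of $|X_\lambda|$. By \eqref{eq:pair} and \eqref{eq:short}, the last term above and the commutator term each contribute $O(\delta b^2\lambda^{-2N_0-1})$ on a $\lambda$-short interval, and there are at most $\lambda$ intervals. Finally, $\|X_\lambda\|_{S([0,T])}\lesssim b\lambda^{1-N_0}$, so $G_\lambda$ contributes $O(\delta^2b\lambda^{-2N_0})$. Altogether,
\[
a^2\lesssim\epsilon^2+\delta b^2+\delta^2b.
\]
Together with \eqref{eq:b}, this yields $a+b\lesssim\epsilon$, which improves the right side of \eqref{eq:boot} to $C\epsilon$. The solution is therefore global. Each $U(-t)X_\lambda(t)$ converges in $L^2$ and has norm $O(\epsilon\lambda^{-N_0})$, which gives the remaining assertions. \qed

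\section{Proof of Theorem~\ref{thm:blowup}} \label{sec:blowup}

Let $u=t-x_1$, $v=t+x_1$ and $x'=(x_2,x_3)$, so that $\Box=-4\partial_u\partial_v+\Delta_{x'}$. The unknowns are a complex function $\Phi$ and a real function $\chi$, and the system is
\begin{equation} \label{eq:bad}
\Box\Phi=0,\qquad\Box\chi=\re Q(t,x)(d\Phi,d\chi)-m(d\chi,d\chi),
\end{equation}
for a null form $Q$ with complex coefficients. As in Nirenberg's example (see \cite{Kl80}), the function $\psi=1-e^\chi$ solves a linear equation,
\begin{equation} \label{eq:lin}
\Box\psi=\re Q(d\Phi,d\psi).
\end{equation}
A global solution has $\psi<1$ everywhere. We shall find small data which contradict this.

\subsection{The coefficients}

We use a focus wave mode of the kind introduced by Brittingham \cite{Bri}. Let $z=1-iu$ and
\[
\Psi=e^\Theta=\frac1z\exp\Big(iv-\frac{|x'|^2}{z}\Big).
\]
A computation gives $m(d\Theta,d\Theta)=4/z=-\Box\Theta$, so $\Box\Psi=0$. The bilinear form
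\[
q(\xi,\eta)=\frac z{4\Psi}\big[(\partial_u\Theta)\,m(\xi,\eta)+m(d\Theta,\xi)\,\eta(\partial_u)-m(d\Theta,\eta)\,\xi(\partial_u)\big]
\]
is a null form, and $q(d\Psi,d\psi)=\partial_u\psi$ for every $\psi$.

Let $\mathcal S$ be the complex strip where $t,x_1,x_2,x_3$ have imaginary parts less than $1/4$ in absolute value. On the right side of estimates in $\mathcal S$, the symbols $u$ and $x'$ stand for real parts. In $\mathcal S$ we have $\re z\ge1/2$, so the coefficients of $q$ are $O(\langle u\rangle^2\langle x'\rangle^2e^{2|x'|^2})$. The Fourier transform of $\Psi$ in $x'$ is $\pi e^{iv}e^{-z|\xi'|^2/4}$. Hence $\Psi$ is bounded in $L^2_{x'}\cap L^\infty_{x'}$, uniformly in $\mathcal S$.

Let $g(x')=g_0e^{-4|x'|^2}$, with $g_0$ so large that $-\Delta_{x'}-g$ has a lowest eigenvalue $-k<0$. Its eigenfunction $b$ can be taken positive, and it is bounded. Interior analytic regularity for elliptic equations gives $|\partial^\alpha b|\le C^{|\alpha|+1}\alpha!$. For $n\ge2$, let
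\[
h_n(u)=1-\tanh^{2n}u,\qquad Q_n=-(\log n)^{-2}g\,h_n\,q.
\]
In $\mathcal S$ we have $|\tanh u|\le1$, and so $|h_n|\lesssim\min(1,ne^{-2|u|})$. The coefficients of $Q_n$ are therefore $O(e^{-|x'|^2})$ in $\mathcal S$, uniformly in $n$. We define
\[
Q(t,x)=\sum_{n\ge2}Q_n(t,x-n^5e_2).
\]
This null form is holomorphic and bounded in $\mathcal S$. Thus \eqref{eq:bad} is admissible with radius $1/4$, and all derivatives of its coefficients are bounded.

\subsection{The data}

Fix $s$ and $\rho$. Since the norms decrease with $s$, we may assume that $1<s\le2$. For large $n$, translate the origin to $n^5e_2$, and set
\[
\vartheta=\frac{s-1}4,\qquad\lambda=n^{1+\vartheta},\qquad T=\lambda n,\qquad\psi_0=\exp\Big(\lambda u+\frac{kv}{4\lambda}\Big)b(x').
\]
Since $\Delta_{x'}b=(k-g)b$, we have $\Box\psi_0=-g\psi_0=-\lambda^{-1}g\,\partial_u\psi_0$.

Choose $\theta$ with $\theta=0$ on $(-\infty,-1]$, $\theta=1$ on $[0,\infty)$, and $|\theta^{(j)}|\le C^{j+1}(j!)^{s-2\vartheta}$. This is possible because $s-2\vartheta>1$. Let $\zeta(x)=\prod_j\theta(2T+x_j)\theta(2T-x_j)$. At $t=0$, we prescribe
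\begin{align*}
(\Phi,\partial_t\Phi)&=\lambda^{-1}(\log n)^2\,\zeta\,(\Psi,\partial_t\Psi),\\
(\psi,\partial_t\psi)&=e^{-kn/4}\,\zeta\,\theta(\lambda^\vartheta x_1)\,(\psi_0,\partial_t\psi_0).
\end{align*}

The norm of $\zeta$ in $G^s_{2\rho}L^\infty$ is bounded, and $|x_1|\le2T+1$ on its support. By Cauchy's estimates for $\Psi$, the data for $\Phi$ have norm
\[
O\big(\lambda^{-1}(\log n)^2T^{1/2}\big)=O\big(n^{-\vartheta/2}(\log n)^2\big)
\]
in $G^s_{2\rho}L^2$.

For $\psi$ we use the bound $\sum_jA^j/(j!)^c\le C_c\exp(C_cA^{1/c})$, valid for $A,c>0$. It shows that $\theta(\lambda^\vartheta x_1)$ has norm at most $\exp(C\lambda^{1/2})$ in $G^s_{2\rho}L^\infty$. On the support of this cutoff, the corresponding norms of $\psi_0$ and $\partial_t\psi_0$ are at most $\exp(\lambda^{1-\vartheta}+C\lambda^{1/s})$. Both $1/2$ and $1/s$ are at most $1-\vartheta$, and $\lambda^{1-\vartheta}=n^{1-\vartheta^2}$. The data for $\psi$ therefore have norm at most $\exp(-kn/4+Cn^{1-\vartheta^2})$ in both $G^s_{2\rho}L^\infty$ and $G^s_{2\rho}L^2$.

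Expanding $\chi=\log(1-\psi)$ in a power series gives a bound of the same form for the data of $\chi$. Since $\nabla$ maps $G^s_{2\rho}L^2$ to $G^s_\rho L^2$, the norm of $(d\Phi,d\chi)(0)$ in $G^s_\rho L^2$ tends to zero as $n\to\infty$.

\subsection{Growth of the solution}

Suppose that a global $C^2$ solution exists. We work in the solid backward cone
\[
\cK=\{0\le t\le T,\ |x-Te_1|\le T-t\},
\]
where $u\le0$, $v\le2T$ and $|x'|\le n^3$. All the cutoffs equal $1$ on its base, so $\Phi=\lambda^{-1}(\log n)^2\Psi$ in $\cK$. The other terms in the sum defining $Q$ are centered at distance at least $n^4$ from the origin. Thus, in $\cK$, equation \eqref{eq:lin} takes the form
\[
\Box\psi=\mathcal Z\psi,\qquad \mathcal Z=-\lambda^{-1}g\,h_n\,\partial_u+\mathcal Z',
\]
where $\mathcal Z'$ is a vector field with coefficients $O(e^{-n^2})$.

The difference $\psi_1=e^{kn/4}\psi-\psi_0$ has zero data on the base of $\cK$, and
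\[
(\Box-\mathcal Z)\psi_1=g\tanh^{2n}(u)\,\psi_0+\mathcal Z'\psi_0.
\]
In $\cK$ we have $|\psi_0|+\lambda^{-1}|d\psi_0|\lesssim e^{kn/2}e^{-\lambda|u|}$. Moreover, $|u|^{2n}e^{-\lambda|u|}\le(2n/\lambda)^{2n}$. The right side is therefore bounded by $e^{Cn}n^{-2\vartheta n}$. The coefficients of $\mathcal Z$ are $O(\lambda^{-1})$, and $T/\lambda=n$. The energy estimate in $\cK$ and Gr\"onwall's inequality, followed by an integration in time, now give
\[
\|\psi_1(t)\|_{L^2(\cK_t)}\le e^{Cn}n^{-2\vartheta n}
\]
on every time slice $\cK_t$ of $\cK$.

The slice $t=T-\lambda^{-1}$ is a ball of radius $\lambda^{-1}$, on which $\psi_0\gtrsim e^{kn/2}$. For large $n$, the last bound shows that $|\psi_1|\le1$ at some point of this ball. At that point $\psi\gtrsim e^{kn/4}$, which contradicts $\psi<1$. \qed

\end{document}
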